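\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Da}{\mathcal D(a)}
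\newcommand{\Do}{\mathcal D_0}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Martingale driven BSDEs, extremal forward laws\\ and hedging under basis risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Laachir and Russo attached a deterministic problem to a BSDE driven by a
c\`adl\`ag martingale, and showed that a classical solution of that problem solves
the BSDE. We prove a converse. For a forward process which need not be Markov,
and for a Borel driver, we characterize the square integrable solutions of the BSDE
which come from the closure of the deterministic problem. The closed problem is
well-posed for all Lipschitz drivers and all square integrable terminal conditions
if and only if the marginals of the forward process form an extreme point among
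the solutions of the forward Kolmogorov equation. The clock may be random and the
bracket of the driving martingale may be unbounded. For exponentials of additive
processes under basis risk, we compute the F\"ollmer-Schweizer decomposition of
every square integrable European claim, even if the minimal martingale measure is
signed.

\medskip
\noindent MSC Classification 2020: 60H10; 60H30; 60G44; 60G51; 35Q84; 91G20.

\section{Introduction}

The seller of an option on a non-traded asset has to hedge with other assets,
and keeps the part of the risk that these cannot absorb, the {\bf basis risk}.
Let $X$ collect all the observable prices, and let $S=\psi(\cdot,X)$ be the traded
ones. Under a quadratic criterion, the hedge of a claim $g(X_T)$ is read from its
F\"ollmer-Schweizer (F-S) decomposition \cite{FS},
\begin{equation}\label{FS}
g(X_T)=h_0+\int_0^T Z_t\cdot dS_t+O_T,
\end{equation}
in which $O$ is a martingale strongly orthogonal to the martingale part $M^S$ of
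$S$. This is a linear instance of the backward stochastic differential equation
(BSDE)
\begin{equation}\label{BSDE}
Y_t=g(X_T)+\int_t^T f(u,X_{u-},Y_{u-},Z_u)\,dA_u-\int_t^T Z_u\cdot dM^S_u-(O_T-O_t).
\end{equation}
Existence and uniqueness are well understood, see \cite{MS,CKS} for \eqref{FS}
and \cite{PP,EH,PPS} for \eqref{BSDE}. To compute the hedge, however, one wants
a deterministic equation for $Y$ and $Z$.

Laachir and Russo \cite{LR} proposed such an equation. They assume that $X$ solves
a martingale problem for an operator $a$ and a clock $A$, they set
$\widetilde a(y)=a(y\psi)-y\,a(\psi)-\psi\,a(y)$ and $c=\widetilde a(\psi)$, and they
consider the system
\begin{equation}\label{DP}
a(y)=-f(\cdot,y,z),\qquad \widetilde a(y)=c\,z,\qquad y(T,\cdot)=g.
\end{equation}
Their main theorem \cite[Section 3.1]{LR} says that if \eqref{DP} has a classical
solution, then $Y=y(\cdot,X)$, $Z=z(\cdot,X_-)$ solves \eqref{BSDE}. It does not
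say when \eqref{DP} can be solved, nor which solutions of \eqref{BSDE} it reaches.

The closest later work is by Barrasso and Russo \cite{BR}, see also \cite{BR2}.
They start from a Markov class $(\PP^{s,x})$, with a deterministic clock, a
bounded function $c$ and a uniformly Lipschitz driver. They obtain a unique
\emph{decoupled mild} solution, or equivalently a unique \emph{martingale}
solution. Both notions are defined through the Markov class, which carries more
information than $a$. Their theorem does not tell whether these solutions can be
approximated from the domain of $a$, and Section \ref{SPeano} shows that the Markov
property is not enough for this. The boundedness of $c$ also excludes exponential
price models. Its removal is among the extensions left for future work at the end
of \cite[Section 3]{BR}.

We return here to the setting of \cite{LR}, where a single solution $X$ of the
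martingale problem is given. We solve \eqref{DP} in the \emph{strong} sense of
Friedrichs \cite{Fr}, used in stochastic analysis for instance in \cite{GR}: a
solution is a limit, in a graph norm, of functions from an algebra $\Do$ of bounded
test functions. The answer depends on the occupation measure $m$ of $(t,X_t)$ and
on the law $\mu$ of $X_T$. If $\mu_0$ is the law of $X_0$, this pair satisfies the
forward equation
\begin{equation}\label{FE}
\int y(T,\cdot)\,d\mu-\int a(y)\,dm=\int y(0,\cdot)\,d\mu_0,\qquad y\in\Do.
\end{equation}
We obtain three results.
\begin{enumerate}[label=\arabic*)]
\item The implication of \cite{LR} becomes an equivalence (Theorem \ref{TConv}).
A square integrable solution of \eqref{BSDE} comes from a strong solution of
\eqref{DP} if and only if, along that solution, the driver is a function
$\phi(t,X_t)$, and $\int\phi\,dm'+\int g\,d\mu'$ has the same value for all solutions
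$(m',\mu')$ of \eqref{FE} dominated by a multiple of $(m,\mu)$. No Markov property,
no uniqueness for the martingale problem and no continuity of $f$ are needed.

\item Problem \eqref{DP} has a strong solution for all Lipschitz drivers and all
$g\in L^2(\mu)$ if and only if $(m,\mu)$ is an extreme solution of \eqref{FE}
(Theorem \ref{TWP}). That solution is unique, and it is a limit of classical
solutions for perturbed data. The clock may be random and singular, and $c$ and the
Lipschitz coefficients may be unbounded. For Markov classes, extremal or not, we
also extend the existence and uniqueness of martingale solutions in \cite{BR} to
unbounded $c$ (Proposition \ref{PMarkov}).

\item For exponentials of additive processes, we give the F-S decomposition of every
square integrable claim $g(X_T)$ in closed form, under the structure condition alone
(Theorem \ref{TAdd}). The formulae of \cite{HKK,GOR,LR} require $g$ to be the
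Fourier-Laplace transform of a finite measure. Thuan \cite{Th} allows Borel payoffs,
with extra integrability, in one-dimensional L\'evy models whose minimal martingale
measure is a probability. Arai \cite{Ar} studies additive models, also through an
equivalent minimal martingale measure.
\end{enumerate}
Unlike \cite{LR}, we only consider non-decreasing clocks and real, square
integrable solutions, and we need the algebra $\Do$.

Several ingredients are borrowed. The duality between extremality and density in
$L^1$ is that of Douglas \cite{Do} and Jacod and Yor \cite{JY}. For Kolmogorov
operators, density of the range in $L^1$ is a known uniqueness criterion
\cite{St,ABR}. Rehmeier and R\"ockner \cite{RR} relate extremality of the marginals
to a restricted uniqueness property and to the Markov property. Convergence in $L^1$
does not by itself control the angle brackets which define $Z$, and our main step,
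Theorem \ref{TDens}, improves it to convergence in energy for arbitrary jumps. Its
proof adapts to semimartingales the truncation method for PDEs with $L^1$ data
\cite{B6}. The slicing argument in the appendix is in the spirit of \cite{DT}.

Section \ref{S2} contains the forward equation, the density theorem and examples of
extremal processes. Section \ref{S3} relates the BSDE to the deterministic problem.
Section \ref{S4} is devoted to the F-S decomposition.

\section{Strong martingale problem and forward equation}\label{S2}

\subsection{General considerations}

We fix $T>0$ and a filtered space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\PP)$ satisfying
the usual conditions. We write $Y^*_t=\sup_{u\le t}|Y_u|$, and $\Var(V)$ for the total
variation of $V$ on $[0,T]$. Brackets vanish at time $0$, and $\|\cdot\|_2$ is the norm
of $L^2(\PP)$. Our reference for stochastic calculus is \cite{JS}.

Let $X$ be an adapted c\`adl\`ag process with values in a Polish space $\cO$. Let $A$ be
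adapted, continuous and non-decreasing, with $A_0=0$. We denote by $\mu_0$ and $\mu$ the
laws of $X_0$ and $X_T$, and we set
\[
m(B)=\E\int_0^T\one_B(t,X_t)\,dA_t,\qquad B\subset[0,T]\times\cO \text{ Borel}.
\]
As $A$ is continuous, a c\`adl\`ag process and its left limits agree $dA\,d\PP$-a.e.
Inside a $dA$-integral, functions on $[0,T]\times\cO$ are evaluated at $(t,X_t)$.

\begin{definition}
Let $\Da$ be a linear space of real continuous functions on $[0,T]\times\cO$, and let $a$
map it linearly to Borel functions. Following \cite{LR}, $X$ solves the {\bf strong
martingale problem} for $(\Da,a,A)$ if, for all $y\in\Da$, $\int_0^T|a(y)|\,dA<\infty$
a.s.\ and
\[
M^y_t:=y(t,X_t)-y(0,X_0)-\int_0^t a(y)\,dA
\]
is a local martingale.
\end{definition}

From now on $X$ is such a solution. The next assumption is in force everywhere except
in Section \ref{SMarkov}.

\begin{assumption}\label{A0}\
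\begin{enumerate}[label=\roman*)]
\item $\psi=(\psi_1,\dots,\psi_d)$ satisfies $\psi_i,\ \psi_i\psi_j\in\Da$.
\item $\Do\subset\Da$ is an algebra of bounded functions containing the constants. For
$y\in\Do$ we have $y\psi_i\in\Da$ and $a(y)\in L^1(m)$.
\item There is a Borel function $\phi_0>0$ with $\int_0^T\phi_0\,dA\in L^2(\PP)$.
\end{enumerate}
\end{assumption}

Item iii) holds if $A_T\in L^2(\PP)$, and it implies that $m$ is $\sigma$-finite.

\begin{notation}
We set $S=\psi(\cdot,X)$, $M^S=(M^{\psi_i})_i$ and
\[
\Gamma(y,w)=a(yw)-y\,a(w)-w\,a(y),\qquad
\widetilde a(y)=(\Gamma(y,\psi_i))_i,\qquad c=(\Gamma(\psi_i,\psi_j))_{i,j}.
\]
We put $|z|_c^2=z\cdot cz$ and $\delta(y)=c^+\widetilde a(y)$, where $c^+$ is the
Moore-Penrose inverse.
\end{notation}

\begin{lemma}\label{LBr}
The matrix $c$ is non-negative $m$-a.e., $M^S$ is locally square integrable and
$\langle M^S\rangle=\int c\,dA$. For $y\in\Do$ we have
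$\E(M^y_T)^2=\int\Gamma(y,y)\,dm<\infty$ and $\widetilde a(y)=c\,\delta(y)$ $m$-a.e.
The Galtchouk-Kunita-Watanabe (GKW) decomposition of $M^y$ is
\[
M^y=\int_0^\cdot\delta(y)(t,X_{t-})\cdot dM^S_t+O^y .
\]
\end{lemma}

\begin{proof}
As in \cite[Section 2.1]{LR}, integration by parts shows that
$[M^y,M^w]-\int\Gamma(y,w)\,dA$ is a local martingale when $y,w,yw\in\Da$. So, for
$y\in\Do$, the vector $(M^y,M^S)$ is locally square integrable, and its angle bracket has
the density
$\left(\begin{smallmatrix}\Gamma(y,y)&\widetilde a(y)^\top\\ \widetilde a(y)&c\end{smallmatrix}\right)$.
This matrix is therefore non-negative $m$-a.e. It follows that $\widetilde a(y)$ lies in
the range of $c$ and that $|\delta(y)|_c^2\le\Gamma(y,y)$. Finally $\Gamma(y,y)\in L^1(m)$
by Assumption \ref{A0} ii), and
$d\langle O^y,M^S\rangle=(\widetilde a(y)-c\,\delta(y))\,dA=0$.
\end{proof}

We replace $c$ by $0$ on the null set where it is not non-negative. Since $\E M^y_T=0$,
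the pair $(m,\mu)$ satisfies \eqref{FE}.

\begin{definition}
Let $\cK$ be the convex set of pairs $(m',\mu')$ of non-negative measures which satisfy
\eqref{FE}, with absolutely convergent integrals and with the given $\mu_0$. Let $\cK_b$
consist of those with $m'\le Cm$ and $\mu'\le C\mu$ for some constant $C$.
\begin{enumerate}[label=\arabic*)]
\item $X$ is {\bf extremal} if $(m,\mu)$ is an extreme point of $\cK$.
\item A pair $(\phi,g)\in L^1(m)\times L^1(\mu)$ is {\bf determined} if
$\int\phi\,dm'+\int g\,d\mu'$ is constant on $\cK_b$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{LDual}
Let $\cR$ be the closure of $\{(-a(y),y(T,\cdot)):y\in\Do\}$ in $L^1(m)\times L^1(\mu)$.
Then $\cR$ is the set of determined pairs, and $X$ is extremal if and only if
$\cR=L^1(m)\times L^1(\mu)$.
\end{lemma}

\begin{proof}
Each element of $\cK_b$ is a continuous linear form on $L^1(m)\times L^1(\mu)$. By
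\eqref{FE} these forms agree on $\cR$. If $(\phi,g)\notin\cR$, the Hahn-Banach theorem
gives functions $h,h_T$, bounded by $1$, such that $(hm,h_T\mu)$ annihilates $\cR$ but not
$(\phi,g)$. Then $((1+h)m,(1+h_T)\mu)\in\cK_b$ shows that $(\phi,g)$ is not determined.

Thus $\cR$ is the whole space if and only if $\cK_b$ reduces to $\pi=(m,\mu)$. If
$\pi=(\pi_1+\pi_2)/2$ with $\pi_i\in\cK$, then $\pi_i\in\cK_b$. Conversely, if $\pi'\in\cK$
and $\pi'\le C\pi$, then $\pi\pm r(\pi'-\pi)\in\cK$ for small $r>0$. Hence $\cK_b=\{\pi\}$
if and only if $\pi$ is extreme.
\end{proof}

In particular, only the class of $a(y)$ in $L^1(m)$ matters for these notions.

\subsection{A density theorem}

Let $\BB_1$ be the space of c\`adl\`ag adapted processes $Y=Y_0+M+V$, where
$Y_0\in L^1(\PP)$, $M$ is a martingale, $V$ is predictable with $\E\Var(V)<\infty$, and
$M_0=V_0=0$. Let $\BB_2$ be the subspace where $Y_0,Y_T,M_T\in L^2(\PP)$. These are Banach
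spaces for the norms
\[
\|Y\|_{\BB_1}=\E|Y_T|+\E\Var(V),\qquad
\|Y\|_{\BB_2}=\|Y_0\|_2+\|Y_T\|_2+\|M_T\|_2+\E\Var(V).
\]
We have $|Y_t|\le\E[\,|Y_T|+\Var(V)\,|\,\cF_t]$. So $Y$ is of class (D),
$\E|Y_0|\le\|Y\|_{\BB_1}$ and $\E|M_T|\le2\|Y\|_{\BB_1}$. Doob's maximal inequality and
Burkholder's inequality $r\,\PP([M]_T^{1/2}>r)\le C\,\E|M_T|$, see \cite{Bu}, then give
\begin{equation}\label{weak}
\|Y^n\|_{\BB_1}\to0\quad\Longrightarrow\quad (Y^n)^*_T+[Y^n]_T\to0\ \text{ in probability}.
\end{equation}
By Lemma \ref{LBr}, for $y\in\Do$ the norm $\|y(\cdot,X)\|_{\BB_2}$ equals the deterministic
quantity
\[
\tn{y}:=\|y(0,\cdot)\|_{L^2(\mu_0)}+\|y(T,\cdot)\|_{L^2(\mu)}
+\Big(\int\Gamma(y,y)\,dm\Big)^{1/2}+\|a(y)\|_{L^1(m)}.
\]
Let $\VV_0=\{y(\cdot,X):y\in\Do\}$, and let $\VV_i$ be its closure in $\BB_i$, $i=1,2$. The map
\[
(\phi,g)\longmapsto Y^{\phi,g},\qquad
Y^{\phi,g}_t=\E\Big[g(X_T)+\int_t^T\phi\,dA\,\Big|\,\cF_t\Big],
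\]
is an isometry from $L^1(m)\times L^1(\mu)$ into $\BB_1$, which sends $(-a(y),y(T,\cdot))$ to
$y(\cdot,X)$. Hence
\begin{equation}\label{V1}
\VV_1=\{Y^{\phi,g}:(\phi,g)\text{ is determined}\}.
\end{equation}
For $Y\in\VV_1$ the process $V$ is continuous, so that $[Y]=[M]$. By \eqref{weak}, $Y$ is
also an a.s.\ uniform limit of elements of $\VV_0$. Thus $Y=u(\cdot,X)$ for some Borel
function $u$.

For $\Phi\in C^2(\R)$ we write It\^o's formula as
\begin{equation}\label{Ito}
\Phi(Y)=\Phi(Y_0)+\int\Phi'(Y_-)\,dM+\int\Phi'(Y_-)\,dV+J(Y),\qquad
J(Y)=\int\theta(Y_-,Y)\,d[Y],
\end{equation}
where $\theta(u,v)=\int_0^1(1-r)\Phi''(u+r(v-u))\,dr$. We will use several times that
passing to the compensator does not increase the expected total variation.

\begin{lemma}\label{LComp}
Let $\Phi\in C^2(\R)$ be such that $\Phi''$ has compact support. Then $Y\mapsto\Phi(Y)$ maps
$\BB_1$ continuously into itself. If $\Phi$ is convex, then $J(Y)$ is non-decreasing and
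integrable, and for all $t$
\begin{equation}\label{energy}
\E\Phi(Y_t)+\E[J_T(Y)-J_t(Y)]=\E\Phi(Y_T)-\E\int_t^T\Phi'(Y_-)\,dV .
\end{equation}
\end{lemma}

\begin{proof}
Splitting $\Phi''$ into its positive and negative parts, we may suppose $\Phi$ convex. Then
$\theta\ge0$. Since $\Phi'$ is bounded, $\Phi(Y)$ is of class (D). Stopping the local
martingale in \eqref{Ito}, taking expectations and using monotone convergence, we get
$\E J_T(Y)<\infty$. That local martingale is then of class (D), hence a martingale. This
proves \eqref{energy} and $\Phi(Y)\in\BB_1$. The predictable part of $\Phi(Y)$ is the sum of
$\int\Phi'(Y_-)\,dV$ and of the compensator of $J(Y)$.

Let $Y^n\to Y$ in $\BB_1$. Then $\Phi(Y^n_t)\to\Phi(Y_t)$ in $L^1$ for $t=0$ and $t=T$. By
\eqref{weak} and dominated convergence,
\[
\E\Var\Big(\int\Phi'(Y^n_-)\,dV^n-\int\Phi'(Y_-)\,dV\Big)\to0 .
\]
So \eqref{energy}, with $t=0$, gives $\E J_T(Y^n)\to\E J_T(Y)$. It remains to show that
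$\xi_n:=\Var(J(Y^n)-J(Y))$ tends to $0$ in $L^1$.

Let $\varpi$ be the modulus of continuity of $\Phi''$. The Kunita-Watanabe inequality gives
\[
\xi_n\le\|\Phi''\|_\infty\big([Y^n-Y]_T+2[Y^n-Y]_T^{1/2}[Y]_T^{1/2}\big)
+\varpi\big((Y^n-Y)^*_T\big)\,[Y]_T .
\]
By \eqref{weak}, $\xi_n\to0$ in probability. The non-negative variables $J_T(Y^n)$ therefore
converge in probability to $J_T(Y)$. Their means converge too, so they are uniformly
integrable. Since $\xi_n\le J_T(Y^n)+J_T(Y)$, we conclude that $\E\xi_n\to0$.
\end{proof}

\begin{theorem}\label{TDens}
We have $\VV_2=\VV_1\cap\BB_2$. If $Y$ belongs to this space and $Y^*_T\in L^2(\PP)$, there are
$Y^n\in\VV_0$ such that $\|Y^n-Y\|_{\BB_2}+\|(Y^n-Y)^*_T\|_2\to0$.
\end{theorem}

\begin{proof}
The inclusion $\VV_2\subset\VV_1\cap\BB_2$ is clear. We prove the other one in three steps.

\emph{Step 1.} Let $U=U_0+M+V\in\VV_1$ with $|U|\le b$. It\^o's formula for $U^2$ and
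localization give $\E[M]_T=\E[U]_T\le\E U_T^2+2b\,\E\Var(V)$. Thus
\begin{equation}\label{bdd}
\max\big(\E U_0^2,\ \E U_T^2,\ \E M_T^2\big)\le2b\,\|U\|_{\BB_1}.
\end{equation}

\emph{Step 2.} Let $Y\in\VV_1$, and let $\Phi\in C^2(\R)$ be such that $\Phi'$ has compact
support. We show that $\Phi(Y)\in\VV_2$. Take $Y^n=Y^n_0+M^n+V^n\in\VV_0$ converging to $Y$
in $\BB_1$, and a compact interval $I_n$ containing the values of $Y^n$. By \eqref{Ito}, for
all $q\in C^2(\R)$,
\[
\|q(Y^n)\|_{\BB_1}\le\|q\|_{C^2(I_n)}\big(1+\E\Var(V^n)+\E[Y^n]_T\big).
\]
By Weierstrass' theorem there is a polynomial $p_n$ such that $|p_n-\Phi|\le1$ on $I_n$ and
$\|p_n(Y^n)-\Phi(Y^n)\|_{\BB_1}\le1/n$. As $\Do$ is an algebra, $p_n(Y^n)\in\VV_0$. By Lemma
\ref{LComp}, $p_n(Y^n)\to\Phi(Y)$ in $\BB_1$, so $\Phi(Y)\in\VV_1$. The differences
$p_n(Y^n)-\Phi(Y)$ are uniformly bounded elements of $\VV_1$. They tend to $0$ in $\BB_2$ by
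\eqref{bdd}, and their suprema tend to $0$ in $L^2(\PP)$ by \eqref{weak}.

\emph{Step 3.} Let $Y\in\VV_1\cap\BB_2$, so that $\E[Y]_T<\infty$. Choose $\Phi$ as in Step 2,
with $0\le\Phi'\le1$ and $\Phi(r)=r$ on $[-1,1]$. Put $\chi_l(r)=r-l\Phi(r/l)$ and
$U^l=\chi_l(Y)$. By Step 2, $Y-U^l\in\VV_2$, and in particular $U^l\in\VV_1$. The function
$\chi_l$ is $1$-Lipschitz and vanishes on $[-l,l]$. Hence
\[
|U^l|\le|Y|\,\one_{\{Y^*_T>l\}},\qquad [U^l]_T\le[Y]_T\,\one_{\{Y^*_T>l\}}.
\]
By \eqref{Ito}, the expected variation of the predictable part of $U^l$ is at most
\[
\E\big[\Var(V)\one_{\{Y^*_T>l\}}\big]+l^{-1}\|\Phi''\|_\infty\,\E[Y]_T .
\]
So $U^l\to0$ in $\BB_2$ as $l\to\infty$, and $Y\in\VV_2$. If $Y^*_T\in L^2(\PP)$, then also
$\|(U^l)^*_T\|_2\to0$. Together with Step 2, this gives the last assertion.
\end{proof}

\subsection{Diffusion processes}\label{SDiff}

Let $\cO=\R^p$ and $dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t$, where $b,\sigma$ are Borel and
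\begin{equation}\label{intdiff}
\E\int_0^T(|b|+|\sigma|^2)(t,X_t)\,dt<\infty .
\end{equation}
We take $A_t=t$, $\Da=C^{1,2}([0,T]\times\R^p)$, $\Do=C^{1,2}_b([0,T]\times\R^p)$ and
$a(y)=\partial_ty+b\cdot\partial_xy+\frac12{\rm tr}(\sigma\sigma^\top\partial^2_xy)$.
Assumption \ref{A0} holds for every $\psi\in\Da^d$.

\begin{proposition}\label{PDiff}\
\begin{enumerate}[label=\arabic*)]
\item If uniqueness in law holds for the initial law $\mu_0$, then $X$ is extremal.
\item If $b$ and $\sigma$ are bounded and continuous, then for every $\mu_0$ there is an
extremal weak solution.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the superposition principle \cite[Remark 2.3 and Theorem 2.5]{Tr}. It concerns a Borel
curve $(\nu_t)$ of probability measures which solves the Fokker-Planck equation in the sense of
distributions, with $|b|+|\sigma|^2\in L^1(\nu_t\,dt)$. It states that $\nu_t$ is, for a.e.\ $t$,
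the marginal at time $t$ of a solution $Q$ of the martingale problem on $C([0,T];\R^p)$.

Let $(m',\mu')\in\cK_b$, so that $m'=\nu_t(dx)\,dt$. Testing \eqref{FE} with functions of $t$
alone shows that $\nu_t$ is a probability for a.e.\ $t$. The integrability condition follows from
\eqref{intdiff}, so we obtain $Q$. Comparing the forward equation of $Q$ with \eqref{FE}, for
test functions vanishing at $T$ or at $0$, we see that $Q$ has initial law $\mu_0$ and terminal
law $\mu'$. Thus every element of $\cK_b$ comes from a weak solution with initial law $\mu_0$.
This proves 1).

In case 2), the laws of the weak solutions with initial law $\mu_0$ form a non-empty, convex,
weakly compact set \cite{SV}. Its image under the continuous affine map $Q\mapsto(m,\mu)$ has an
extreme point, by the Krein-Milman theorem. The set $\cK_b$ attached to this point is contained
in the image, as we just saw. So the point is extreme in $\cK$.
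\end{proof}

\subsection{A diffusion with a random clock}

Let $X=x_0+W+\ell$ be a reflected Brownian motion on $\cO=[0,\infty[$, with boundary local time
$\ell$. Take $A_t=t+\ell_t$, $\Da=C^{1,2}$, $\Do=C^{1,2}_b$, $\psi(t,x)=x$ and
\[
a(y)=\one_{\{x>0\}}\big(\partial_ty+\tfrac12\partial^2_xy\big)+\one_{\{x=0\}}\partial_xy .
\]
No deterministic measure dominates $dA$, so this example is outside the frameworks of \cite{LR}
and \cite{BR}. The system \eqref{DP} now includes a nonlinear Neumann condition.

The process $X$ is extremal. Indeed, let $\phi$ and $g$ be smooth, with compact support in
$\{x>0\}$. Solving the heat equation with the even extensions of these data gives $y\in\Do$ with
$a(y)=-\phi$ and $y(T,\cdot)=g$. Since $\mu(\{0\})=0$, $\cR$ contains every pair $(\phi,g)$ such
that $\phi=0$ on $\{x=0\}$. For $y=\varphi(t)e^{-x}$ with $\varphi\in C^1$ we have
$-a(y)(t,0)=\varphi(t)$. So $\cR$ is the whole space.

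\subsection{Exponential of additive processes}\label{SAdd}

Let $X$ be an $\R^p$-valued semimartingale, continuous in probability, such that $X_0=0$ and
$X_u-X_t$ is independent of $\cF_t$ for $t\le u$. Its coordinates are log-prices. Only the last
asset is traded: $S=e^{\ee\cdot X}$, where $\ee$ is the last basis vector. We assume
$\E S_T^2<\infty$.

The characteristics of $X$ can be written $(b_t,q_t,\nu_t(dw))\,dA_t$, where all terms are
deterministic and $A$ is continuous \cite[Chapter II]{JS}. Let
$D=\{\zeta\in\CC^p:\E|e^{\zeta\cdot X_T}|<\infty\}$; the dot product is extended bilinearly. For
$\zeta\in D$, the function
\[
\kappa_t(\zeta)=\zeta\cdot b_t+\tfrac12\zeta\cdot q_t\zeta
+\int\big(e^{\zeta\cdot w}-1-\zeta\cdot w\,\one_{\{|w|\le1\}}\big)\,\nu_t(dw)
\]
is $dA$-integrable. This follows from the exponential moment criterion for infinitely divisible
laws \cite[Theorem 25.17]{Sa}. Denoting by $\widetilde N$ the compensated jump measure of $X$,
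It\^o's formula gives
\begin{equation}\label{expo}
de^{\zeta\cdot X_t}=e^{\zeta\cdot X_{t-}}\big(\kappa_t(\zeta)\,dA_t+dN^\zeta_t\big),\qquad
N^\zeta=\zeta\cdot X^c+\int_0^\cdot\!\!\int(e^{\zeta\cdot w}-1)\,\widetilde N(dt,dw).
\end{equation}
Let $\Da$ consist of the real parts of finite sums of functions $\beta(t)e^{\zeta\cdot x}$, where
$\zeta\in D$ and $d\beta=\beta'\,dA$ with $\beta'\in L^1(dA)$. The operator $a$ sends such a
function to $(\beta'(t)+\beta(t)\kappa_t(\zeta))e^{\zeta\cdot x}$. Let $\Do$ correspond to
$\zeta\in i\R^p$. By \eqref{expo}, $X$ solves the strong martingale problem, and Assumption
\ref{A0} holds with $\psi=e^{\ee\cdot x}$.

\begin{proposition}\label{PAdd}
The process $X$ is extremal.
\end{proposition}

\begin{proof}
For $\xi\in\R^p$, the linear equation $\beta'+\kappa(i\xi)\beta=-\varphi$ can be solved for every
$\varphi\in L^1(dA)$ and every value of $\beta(T)$. So $\cR$ contains all pairs $(\phi,g)$ of real
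trigonometric polynomials, in $(t,x)$ and in $x$ respectively. These pairs are dense, because $m$
and $\mu$ are finite measures.
\end{proof}

\section{The BSDE and the closed deterministic problem}\label{S3}

\subsection{Forward-backward SDE}

Let $g\in L^2(\mu)$ and let $f:[0,T]\times\cO\times\R\times\R^d\to\R$ be Borel. Two integrands
$Z,Z'$ are identified when $|Z-Z'|_c=0$ $dA\,d\PP$-a.e. Accordingly, we always suppose that
$f(t,x,y,z)=f(t,x,y,z')$ whenever $c(t,x)(z-z')=0$.

\begin{definition}\label{DSol}
A {\bf square integrable solution} of the BSDE is a triplet $(Y,Z,O)$ satisfying \eqref{BSDE} and
the conditions below.
\begin{enumerate}[label=\arabic*)]
\item $Y$ is c\`adl\`ag and adapted, and $Y_0\in L^2(\PP)$.
\item $Z$ is predictable and
$\E\int_0^T\big(|Z_t|_c^2+|f(t,X_{t-},Y_{t-},Z_t)|\big)\,dA_t<\infty$.
\item $O$ is a square integrable martingale with $O_0=0$ and $\langle O,M^S\rangle=0$.
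\end{enumerate}
\end{definition}

\begin{definition}\label{DStrong}
A pair $(y,z)$ of Borel functions is a {\bf strong solution} of \eqref{DP} if there is a sequence
$y_n\in\Do$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item $\sum_n\tn{y_{n+1}-y_n}<\infty$, and $y=\lim y_n$ wherever this limit exists in $\R$.
\item $a(y_n)\to-f(\cdot,y,z)$ in $L^1(m)$.
\item $\int|\delta(y_n)-z|_c^2\,dm\to0$.
\item $y_n(T,\cdot)\to g$ in $L^2(\mu)$.
\end{enumerate}
\end{definition}

The process $X$ enters this definition only through the measures $\mu_0$, $m$ and $\mu$.

\begin{theorem}\label{TConv}\
\begin{enumerate}[label=\arabic*)]
\item If $(y,z)$ is a strong solution of \eqref{DP}, then \eqref{BSDE} has a square integrable
solution such that, a.s.\ for all $t$,
\begin{equation}\label{rep}
Y_t=y(t,X_t),\qquad Y_{t-}=y(t,X_{t-}),\qquad Z_t=z(t,X_{t-}).
\end{equation}
\item A square integrable solution $(Y,Z,O)$ arises in this way if and only if there is
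$\phi\in L^1(m)$ such that $(\phi,g)$ is determined and
\begin{equation}\label{phi}
f(t,X_{t-},Y_{t-},Z_t)=\phi(t,X_t)\qquad dA\,d\PP\text{-a.e.}
\end{equation}
\item If $X$ is extremal, a square integrable solution arises in this way if and only if
$Y=u(\cdot,X)$ $dA\,d\PP$-a.e.\ for some Borel function $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) The processes $Y^n=y_n(\cdot,X)$ converge in $\BB_2$ to some $Y=Y_0+M+V$. Since
$\E U^*_T\le2\|U\|_{\BB_2}$ for all $U\in\BB_2$, item i) shows that the convergence is a.s.\
uniform on $[0,T]$. As $y_n$ is continuous, $Y^n_{t-}=y_n(t,X_{t-})$. This gives the first two
identities in \eqref{rep}. We define $Z$ by the third one. Items ii) and iv) give
$V=-\int f(\cdot,X_-,Y_-,Z)\,dA$ and $Y_T=g(X_T)$. By iii) and Lemma \ref{LBr}, the martingales
$O^{y_n}$ converge in $L^2$ to $O:=M-\int Z\cdot dM^S$. So $O$ is strongly orthogonal to $M^S$,
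and $(Y,Z,O)$ is a square integrable solution.

2) In the situation of 1), take $\phi=f(\cdot,y,z)$. Then $(\phi,g)\in\cR$ by ii) and iv), and
Lemma \ref{LDual} shows that the condition is necessary.

Conversely, suppose that it holds. Then $Y=Y^{\phi,g}$ belongs to $\VV_1\cap\BB_2$ by \eqref{V1}.
Theorem \ref{TDens} provides $y_n\in\Do$ with $\|y_n(\cdot,X)-Y\|_{\BB_2}\le2^{-n}$. Put
$y=\lim y_n$ where the limit exists in $\R$, and $y=0$ elsewhere. Then i) and iv) hold, and so do
the first two identities in \eqref{rep}. Since the GKW decomposition is orthogonal,
\[
\E\int_0^T|\delta(y_n)(t,X_{t-})-Z_t|_c^2\,dA_t\le4^{-n}.
\]
Hence $\sum_n|\delta(y_{n+1})-\delta(y_n)|_c<\infty$ $m$-a.e. The vectors $\delta(y_n)$ lie in the
range of $c$, on which $|\cdot|_c$ is a norm. So they converge $m$-a.e.\ to a Borel function $z$.
It satisfies $|Z-z(\cdot,X_-)|_c=0$ a.e., and iii) follows. Finally \eqref{phi} gives
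$f(\cdot,y,z)=\phi$ $m$-a.e., whence ii).

3) Necessity is contained in \eqref{rep}. Suppose that $Y=u(\cdot,X)$ a.e., and let $F_t$ be the
left-hand side of \eqref{phi}. The finite signed measure
$B\mapsto\E\int_0^T\one_B(t,X_t)F_t\,dA_t$ has a density $\phi\in L^1(m)$ with respect to $m$.
Thus
\begin{equation}\label{orth}
\E\int_0^T\beta(t,X_t)\big(F_t-\phi(t,X_t)\big)\,dA_t=0\qquad\text{for all bounded Borel }\beta .
\end{equation}
As $X$ is extremal, $(\phi,g)$ is determined. So $Y^{\phi,g}\in\VV_1$, and this process is a Borel
function of $(t,X_t)$. The process $U=Y-Y^{\phi,g}\in\BB_1$ is then a.e.\ equal to a Borel function
of $(t,X_t)$. It has terminal value $0$ and predictable part $-\int(F-\phi)\,dA$.

Choose a convex $\Phi$ as in Lemma \ref{LComp}, with $\Phi(0)=0$ and $\Phi>0$ elsewhere, and apply
\eqref{energy} to $U$. The right-hand side vanishes by \eqref{orth}, because
$\one_{]t,T]}(s)\Phi'(U_{s-})$ is a.e.\ a bounded function of $(s,X_s)$. Hence $\E\Phi(U_t)=0$ for
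every $t$, that is $U=0$. The predictable part of $U$ vanishes too, which is \eqref{phi}. We
conclude by 2).
\end{proof}

\begin{remark}\
\begin{enumerate}[label=\arabic*)]
\item For $f=0$ the criterion bears on the claim alone. A strong solution exists if and only if
$\int g\,d\mu'$ is constant on $\cK_b$.
\item Let $X$ be extremal. By item 3), any classical solution in the sense of \cite{LR} whose
triplet is square integrable is a strong solution. One may have to change $y$ on a set visited by
neither $(t,X_t)$ nor $(t,X_{t-})$.
\item Item 3) applies to drivers with quadratic growth, or to discontinuous ones, as soon as a square
integrable solution with $Y=u(\cdot,X)$ is known. That $Z$ is a function of $(t,X_{t-})$ is part of
the conclusion.
\end{enumerate}
\end{remark}

\subsection{Existence and uniqueness}

Fix $\varepsilon=10^{-2}$. Let $K$ be a continuous, adapted, non-decreasing process with $K_0=0$. We
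call it {\bf sliceable} if there are stopping times $0=\tau_0\le\dots\le\tau_N=T$, with $N$
deterministic, such that the processes $K^i_t=K_{t\wedge\tau_i}-K_{t\wedge\tau_{i-1}}$ satisfy
\begin{equation}\label{slice}
\E[K^i_T-K^i_t\,|\,\cF_t]\le\varepsilon,\qquad t\in[0,T],\ 1\le i\le N.
\end{equation}
This holds if $K_T$ is bounded, with hitting times as $\tau_i$. It also holds, with deterministic
$\tau_i$, under the Kato condition
$\lim_{r\downarrow0}\sup_t\|\E[K_{(t+r)\wedge T}-K_t|\cF_t]\|_\infty=0$. Brownian local time is an
example.

\begin{assumption}\label{ALip}
We have $\int_0^T|f(\cdot,0,0)|\,dA\in L^2(\PP)$. There are Borel functions $k,\lambda\ge0$ such that
\[
|f(t,x,y,z)-f(t,x,y',z')|\le k(t,x)\,|y-y'|+\lambda(t,x)\,|z-z'|_{c(t,x)},
\]
and $K=\int(k+\lambda^2)\,dA$ is sliceable.
\end{assumption}

Let $\LL$ be the Banach space of predictable processes $F$ with $\|\int_0^T|F|\,dA\|_2<\infty$. For
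$F\in\LL$ set $Y^F_t=\E[g(X_T)+\int_t^TF\,dA\,|\,\cF_t]$. Let $Z^F$ be the GKW integrand of the
martingale part of $Y^F$, and put $\cT(F)=f(\cdot,X_-,Y^F_-,Z^F)$. The next statement is proved in
Appendix \ref{App}. Its proof only uses that $M^S$ is locally square integrable with bracket
$\int c\,dA$.

\begin{proposition}\label{PBSDE}
Suppose Assumption \ref{ALip}.
\begin{enumerate}[label=\arabic*)]
\item $\cT$ is a strict contraction of $\LL$ for an equivalent norm.
\item The BSDE has exactly one square integrable solution. It satisfies $Y^*_T\in L^2(\PP)$, and
$f(\cdot,X_-,Y_-,Z)$ is the fixed point of $\cT$. Moreover $K_T\in L^2(\PP)$.
\item The solutions for two terminal conditions $g,g'$, with martingale parts $M,M'$, satisfy
$\|(Y-Y')^*_T\|_2+\|M_T-M'_T\|_2\le C\|g-g'\|_{L^2(\mu)}$, with $C$ independent of $g,g'$.
\end{enumerate}
\end{proposition}

We identify two strong solutions when they produce the same triplet. In that case $y=y'$ and
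$|z-z'|_c=0$ $m$-a.e.

\begin{theorem}\label{TWP}
Under Assumption \ref{ALip}, problem \eqref{DP} has at most one strong solution. Moreover, the
following are equivalent.
\begin{enumerate}[label=\alph*)]
\item $X$ is extremal.
\item A strong solution exists for every $g\in L^2(\mu)$ and every $f$ satisfying Assumption
\ref{ALip}.
\item A strong solution exists whenever $g$ is bounded and $f=\phi(t,x)$ with $\phi/\phi_0$ bounded.
\end{enumerate}
Suppose that they hold, let $(f,g)$ be as in b), and let $(Y,Z,O)$ solve the BSDE. Then there are
$y_n\in\Do$ such that, with $z_n=\delta(y_n)$,
\begin{equation}\label{resid}
a(y_n)+f(\cdot,y_n,z_n)\to0\text{ in }L^1(m),\quad \widetilde a(y_n)=c\,z_n\ \ m\text{-a.e.},\quad
y_n(T,\cdot)\to g\text{ in }L^2(\mu),
\end{equation}
and
\begin{equation}\label{conv}
\E\Big[\sup_{t\le T}|y_n(t,X_t)-Y_t|^2+\int_0^T|z_n(t,X_{t-})-Z_t|_c^2\,dA_t
+\sup_{t\le T}|O^{y_n}_t-O_t|^2\Big]\to0 .
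\end{equation}
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{TConv} 1) and Proposition \ref{PBSDE} 2). Clearly b) implies
c). The pairs $(\phi,g)$ in c) are dense in $L^1(m)\times L^1(\mu)$, and c) says in particular that
they belong to $\cR$. So c) implies a), by Lemma \ref{LDual}.

Suppose a). Let $\LL_X$ be the subspace of $\LL$ formed by the processes $\phi(\cdot,X_-)$, $\phi$
Borel. It is closed, since convergence in $\LL$ makes the functions $\phi$ a Cauchy sequence in
$L^1(m)$. Let $F=\phi(\cdot,X_-)\in\LL_X$. The pair $(\phi,g)$ is determined. Theorem \ref{TConv} 2),
applied to the driver $\phi$, shows that $Y^F_-$ and $Z^F$ are Borel functions of $(t,X_{t-})$. So
$\cT(\LL_X)\subset\LL_X$, and the fixed point of $\cT$ lies in $\LL_X$. This is \eqref{phi} for the
solution of the BSDE, and Theorem \ref{TConv} 2) gives b).

In that case $Y\in\VV_2$ and $Y^*_T\in L^2(\PP)$. Take $Y^n=y_n(\cdot,X)$ from Theorem \ref{TDens}.
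Then \eqref{conv} follows from Lemma \ref{LBr} and Doob's inequality. We also have
$y_n(T,\cdot)\to g$ in $L^2(\mu)$ and $a(y_n)\to-f(\cdot,y,z)$ in $L^1(m)$. Finally
\[
\|f(\cdot,y_n,z_n)-f(\cdot,y,z)\|_{L^1(m)}\le\|K_T\|_2\,\|(Y^n-Y)^*_T\|_2
+\Big(\E K_T\int|z_n-z|_c^2\,dm\Big)^{1/2}\to0,
\]
which gives \eqref{resid}.
\end{proof}

By \eqref{resid}, each $(y_n,z_n)$ is a classical solution of \eqref{DP}, up to an $m$-null set, for
data which tend to $(f,g)$.

\subsection{Illustration 1: a Markov process which is not extremal}\label{SPeano}

Let $\tau$ be an exponential time, independent of a Brownian motion $W$. Set
$R_t=((t-\tau)^+)^2$ and $X=(R,W)$, with its augmented natural filtration, and let $S=W$. Then $X$ is
Markov. It falls under Section \ref{SDiff}, with
$a=\partial_t+2\sqrt{|x_1|}\,\partial_{x_1}+\frac12\partial^2_{x_2}$.

For $y\in\Do$ we have $M^y=\int\partial_{x_2}y\,dW$, so $O^y=0$. Every strong solution therefore has
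$O=0$. Take now $f=0$ and $g(x)=x_1$. Then $Y_t=\E[R_T|\cF_t]$ is a non-constant bounded martingale,
independent of $W$. So $Z=0$ and $O=Y-Y_0\ne0$, and \eqref{DP} has no strong solution. This claim
carries a basis risk that the operator $a$ does not detect.

\subsection{Illustration 2: the case of a Markov class}\label{SMarkov}

Without extremality one can still use the weaker notion of solution of \cite{BR}. In this subsection
we replace Assumption \ref{A0} by the setting of \cite[Section 4]{BR}. Thus $A$ is deterministic, and
$(\PP^{s,x})$ is a canonical Markov class with a transition kernel measurable in time. Each
$\PP^{s,x}$ solves the martingale problem on $[s,T]$, with square integrable martingales $M^y$.
Moreover $\psi\in\Da^d$ and $d\langle M^{\psi_i}\rangle\ll dA$.

The extended domain consists of the Borel functions $u$ for which there is a Borel function
$\mathfrak a(u)$ with the following property: under every $\PP^{s,x}$, the process
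$u(t,X_t)-u(s,x)-\int_s^t\mathfrak a(u)\,dA$ has a modification $M^u$ which is a c\`adl\`ag square
integrable martingale. It is proved in \cite[Section 4]{BR} that there is then a Borel function
$\mathfrak G(u)$, independent of $(s,x)$, such that $d\langle M^u,M^S\rangle=\mathfrak G(u)\,dA$. Put
$c=\mathfrak G(\psi)$. A \emph{martingale solution} is a function $u$ in the extended domain such
that $u(T,\cdot)=g$ and $\mathfrak a(u)=-f(\cdot,u,c^+\mathfrak G(u))$, $dA\,d\PP^{s,x}$-a.e.\ along
$X$ for all $(s,x)$.

\begin{proposition}\label{PMarkov}
Suppose that, under every $\PP^{s,x}$, $g(X_T)$ is square integrable and Assumption \ref{ALip} holds
on $[s,T]$. Then there is a unique martingale solution.
\end{proposition}

\begin{proof}
Starting from $\varphi_1=0$, define
\[
u_n(s,x)=\E^{s,x}\Big[g(X_T)+\int_s^T\varphi_n\,dA\Big],\qquad
\varphi_{n+1}=f(\cdot,u_n,c^+\mathfrak G(u_n)).
\]
Suppose that $F_n=\varphi_n(\cdot,X_-)$ belongs to $\LL$ under every $\PP^{s,x}$. Then $u_n$ is Borel
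and, by the Markov property, $u_n(\cdot,X)$ is a modification of $Y^{F_n}$. So $u_n$ is in the extended
domain. As $A$ is deterministic, Fubini's theorem gives $F_{n+1}=\cT(F_n)$, and the induction goes on.

By Proposition \ref{PBSDE}, under each $\PP^{s,x}$ the sequence $F_n$ converges geometrically in
$\LL$, hence a.e., to the fixed point of $\cT$. Let $\varphi=\lim\varphi_n$ where the limit exists in
$\R$, and $\varphi=0$ elsewhere. Then $\varphi(\cdot,X_-)$ is that fixed point under every
$\PP^{s,x}$. The function $u$ built from $\varphi$ as above is thus a martingale solution.

Conversely, a martingale solution $u$ yields a square integrable solution of the BSDE under
$\PP^{s,x}$, with initial value $u(s,x)$. So it is unique by Proposition \ref{PBSDE}.
\end{proof}

In \cite{BR} the driver is uniformly Lipschitz in $(y,cz)$ and $c$ is bounded. Since
$|cz|\le\|c\|^{1/2}|z|_c$, this is a special case of Assumption \ref{ALip}, with constant $k$ and
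$\lambda$.

\section{The F\"ollmer-Schweizer decomposition under basis risk}\label{S4}

\subsection{General considerations}

In an F-S decomposition \eqref{FS}, $h_0$ is $\cF_0$-measurable, $O$ is as in Definition \ref{DSol},
and $Z$ is predictable with $\E\int_0^T|Z|_c^2\,dA<\infty$ and
$\int_0^T|Z\cdot a(\psi)|\,dA\in L^2(\PP)$. The associated value process is
$Y=h_0+\int Z\cdot dS+O$.

\begin{corollary}\label{CFS}
Let $X$ be extremal. Suppose that $a(\psi)=c\,\alpha$ $m$-a.e.\ for a Borel function $\alpha$, and that
the mean variance trade-off process $K=\int|\alpha|_c^2\,dA$ is sliceable. Then, for every
$g\in L^2(\mu)$, the problem
\[
a(y)=a(\psi)\cdot z,\qquad\widetilde a(y)=c\,z,\qquad y(T,\cdot)=g
\]
has a unique strong solution. The claim $g(X_T)$ has a unique F-S decomposition, and it is given by
\eqref{rep} with $h_0=y(0,X_0)$.
\end{corollary}

\begin{proof}
The driver $f=-\alpha\cdot cz$ satisfies Assumption \ref{ALip} with $k=0$ and $\lambda=|\alpha|_c$.
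Every F-S decomposition gives a square integrable solution of the corresponding BSDE. Conversely, for
that solution, $Z\cdot a(\psi)\in\LL$ by Proposition \ref{PBSDE}, so it gives an F-S decomposition. We
conclude by Theorems \ref{TConv} and \ref{TWP}.
\end{proof}

\subsection{Application: exponential of additive processes}

We use the notation of Section \ref{SAdd}. For $2\zeta\in D$, the martingale $N^\zeta$ is square
integrable, and $d\langle N^\zeta,N^\ee\rangle=\gamma(\zeta)\,dA$ with
\[
\gamma_t(\zeta)=\zeta\cdot q_t\ee+\int(e^{\zeta\cdot w}-1)(e^{\ee\cdot w}-1)\,\nu_t(dw).
\]
Put $v_t=\gamma_t(\ee)$. Then $c(t,x)=e^{2\ee\cdot x}v_t$ and $a(\psi)(t,x)=e^{\ee\cdot x}\kappa_t(\ee)$.
The only hypothesis that we add is the usual structure condition.

\begin{assumption}\label{ASC}
There is a Borel function $\eta$ on $[0,T]$ such that $\kappa(\ee)=\eta v$ $dA$-a.e.\ and
$K_T=\int_0^T\eta^2v\,dA<\infty$.
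\end{assumption}

By Proposition \ref{PAdd}, Corollary \ref{CFS} applies with $\alpha(t,x)=\eta_te^{-\ee\cdot x}$. Let
$\cE_t$ be the value at time $T$ of the stochastic exponential of $-\int\one_{]t,T]}\eta\,dN^\ee$. Thus
$\cE_0$ is the density of the minimal martingale measure. It takes negative values, for instance, in a
L\'evy model where $\eta>0$ and the jumps of $\log S$ are not bounded above.

\begin{theorem}\label{TAdd}
Suppose Assumption \ref{ASC}, and let $g$ be any Borel function with $\E g(X_T)^2<\infty$. Set
\begin{equation}\label{yadd}
y(t,x)=\E\big[\cE_t\,g(x+X_T-X_t)\big]
\end{equation}
where this expectation converges absolutely, and $y(t,x)=0$ elsewhere. Set $z(t,x)=0$ if $v_t=0$, and
otherwise
\begin{equation}\label{zadd}
z(t,x)=\frac{e^{-\ee\cdot x}}{v_t}\left\{\frac{d}{dr}\Big|_{r=0}y(t,x+r\,q_t\ee)
+\int\big(y(t,x+w)-y(t,x)\big)(e^{\ee\cdot w}-1)\,\nu_t(dw)\right\}.
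\end{equation}
For $m$-a.e.\ $(t,x)$, the derivative exists and the integral converges absolutely. The F-S
decomposition of $g(X_T)$ has value process $Y_t=y(t,X_t)$ and integrand $Z_t=z(t,X_{t-})$.
\end{theorem}

Expressions of the type \eqref{zadd} appear in \cite{JMP} for martingales and in \cite{Th} for L\'evy
models. What is new here is their range of validity.

\begin{proof}
We write $\Delta_t=X_T-X_t$. By linearity we may use complex payoffs.

\emph{Step 1: exponential payoffs.} Let $g(x)=e^{\zeta\cdot x}$ with $2\zeta\in D$. By the
Kunita-Watanabe inequality, $\eta\gamma(\zeta)\in L^1(dA)$, and $\gamma(\zeta)=0$ a.e.\ on $\{v=0\}$. Put
\begin{equation}\label{expsol}
\Lambda_t(\zeta)=\exp\int_t^T\big(\kappa(\zeta)-\eta\gamma(\zeta)\big)\,dA,\qquad
Y_t=e^{\zeta\cdot X_t}\Lambda_t(\zeta),\qquad
Z_t=\frac{Y_{t-}\,\gamma_t(\zeta)}{S_{t-}\,v_t},
\end{equation}
with $Z_t=0$ if $v_t=0$. By \eqref{expo},
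\[
dY=Y_-\big(\eta\gamma(\zeta)\,dA+dN^\zeta\big),\qquad dS=S_-\big(\eta v\,dA+dN^\ee\big).
\]
So $dY-Z\,dS=Y_-(dN^\zeta-v^{-1}\gamma(\zeta)\,dN^\ee)$ is orthogonal to $N^\ee$. Since
$\sup_t\E|Y_t|^2<\infty$, the integrability conditions hold, and \eqref{expsol} is the F-S decomposition.

Let $N,N'$ be square integrable martingales with deterministic continuous angle brackets. By Gronwall's
lemma their stochastic exponentials are square integrable martingales. The mean $\pi$ of their product
solves $d\pi=\pi\,d\langle N,N'\rangle$, so it equals $\exp\langle N,N'\rangle$. Applying this on
$[t,T]$, and using \eqref{expo}, we get
\[
\E\,\cE_t^2=e^{K_T-K_t},\qquad \E\big[\cE_t\,e^{\zeta\cdot\Delta_t}\big]=\Lambda_t(\zeta).
\]
Thus \eqref{yadd} gives $y=e^{\zeta\cdot x}\Lambda_t(\zeta)$, and the braces in \eqref{zadd} equal
$y\,\gamma_t(\zeta)$. The theorem holds for these payoffs, hence for trigonometric polynomials.

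\emph{Step 2: the value process.} For general $g$, choose real trigonometric polynomials $g_n$ with
$\sum_n\|g_n-g\|^2_{L^2(\mu)}<\infty$. Let $(y_n,z_n)$ be the corresponding functions, and let $M^n$ be
the martingale part of $y_n(\cdot,X)$. Let $Y$ and $Z$ be the value process and the integrand of
$g(X_T)$. By Proposition \ref{PBSDE} 3),
\begin{equation}\label{cvadd}
\sup_t|y_n(t,X_t)-Y_t|\to0\ \text{ a.s.},\qquad \E\int_0^T|z_n(t,X_{t-})-Z_t|_c^2\,dA_t\to0 .
\end{equation}
Put $H=g^2+\sum_n(g_n-g)^2$, $\overline H(t,x)=\E H(x+\Delta_t)$ and $G=\{\overline H<\infty\}$. For
$(t,x)\in G$ we have $g_n(x+\Delta_t)\to g(x+\Delta_t)$ in $L^2(\PP)$. Since $\cE_t\in L^2(\PP)$, it
follows that $y_n\to y$ on $G$.

For every stopping time $\tau\le T$ we have $\E\overline H(\tau,X_\tau)=\E H(X_T)<\infty$. Indeed, this
identity holds for bounded continuous $H$ by optional stopping, and it extends by a monotone class
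argument. By the optional section theorem, a.s.\ $(t,X_t)\in G$ for all $t$. Together with
\eqref{cvadd}, this gives $Y=y(\cdot,X)$. It also gives $m(G^c)=0$. By the compensation formula,
$(t,x+w)\in G$ for $\nu_t(dw)\,m(dt,dx)$-a.e.\ $(t,x,w)$.

\emph{Step 3: the jump term.} Let $J_n(t,x,w)=y_n(t,x+w)-y_n(t,x)$, and define $J$ from $y$ in the same
way. By Step 2, $J_n\to J$ a.e. The jumps of $M^n$ are those of $y_n(\cdot,X)$. The compensation formula
and Proposition \ref{PBSDE} 3) therefore give
\[
\iint|J_n-J_l|^2\,\nu_t(dw)\,dm\le\|M^n_T-M^l_T\|_2^2\le C^2\|g_n-g_l\|^2_{L^2(\mu)} .
\]
Let $l\to\infty$, use Fatou's lemma and sum over $n$. We find that $J_n(t,x,\cdot)\to J(t,x,\cdot)$ in
$L^2(\nu_t)$ for $m$-a.e.\ $(t,x)$. As $e^{\ee\cdot w}-1\in L^2(\nu_t)$ for a.e.\ $t$, the integral in
\eqref{zadd} converges absolutely, and it is the limit of the same integral for $y_n$.

\emph{Step 4: the derivative.} Let $Q_t=\int_t^Tq\,dA$. The kernel of $Q_t$ increases with $t$, so it
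takes finitely many values, each on an interval. If it equals $L$ on an interval $I$, then for each
$t\in I$ we have $q_uL=\{0\}$ for a.e.\ $u>t$. As $A$ is continuous, this holds for a.e.\ $u\in I$. Hence,
for $dA$-a.e.\ $t$, the range of $q_t$ is contained in that of $Q_t$. Fix such a $t$, a vector $\vartheta$
with $q_t\ee=Q_t\vartheta$, and $x$ with $(t,x)\in G$.

We have $\cE_t=\cE^c_t\,\cE^d_t$, where $\cE^c_t$ is a Gaussian exponential built from $X^c$, and
$\cE^d_t\in L^2(\PP)$ depends only on the jumps of $X$. These jumps are independent of $X^c$. By
Girsanov's theorem, under the probability $\cE^c_t\cdot\PP$ the vector
\[
\xi=X^c_T-X^c_t+\int_t^T\eta\,q\,\ee\,dA
\]
is centered Gaussian with covariance $Q_t$, and it is independent of the jumps. Both $\Delta_t-\xi$ and
$\cE^d_t$ are functions of the jumps. Conditioning on the jumps and translating $\xi$, we obtain for
all $r\in\R$
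\[
\E\big[\cE_t\,g(x+r\,q_t\ee+\Delta_t)\big]
=\E\big[g(x+\Delta_t)\,\cE_t\,e^{\,r\vartheta\cdot\xi-\frac12r^2\vartheta\cdot Q_t\vartheta}\big].
\]
The same identity holds with $|g|$ and $|\cE_t|$. By independence, the weight which multiplies
$g(x+\Delta_t)$ is a smooth function of $r$ with values in $L^2(\PP)$. So both sides converge absolutely,
and the derivative in \eqref{zadd} exists and equals $\E[g(x+\Delta_t)\,\cE_t\,\vartheta\cdot\xi]$. This
also applies to $g_n$, and the derivatives converge because $(t,x)\in G$.

Steps 3 and 4 show that $z_n\to z$ $m$-a.e. By \eqref{cvadd}, $Z=z(\cdot,X_-)$.
\end{proof}

\begin{corollary}\label{CFourier}
Suppose Assumption \ref{ASC}. Let $g(x)=\int e^{\zeta\cdot x}\,\Pi(d\zeta)$, where $\Pi$ is a complex
measure such that $\int\|e^{\zeta\cdot X_T}\|_2\,|\Pi|(d\zeta)<\infty$. Then
\[
Y_t=\int e^{\zeta\cdot X_t}\Lambda_t(\zeta)\,\Pi(d\zeta),\qquad
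Z_t=\frac1{S_{t-}v_t}\int e^{\zeta\cdot X_{t-}}\Lambda_t(\zeta)\gamma_t(\zeta)\,\Pi(d\zeta).
\]
The first identity holds a.s.\ for each $t$, and the second one $dA\,d\PP$-a.e.\ on $\{v>0\}$.
\end{corollary}

\begin{proof}
The integral defining $g$ is a Bochner integral in $L^2(\mu)$. By Proposition \ref{PBSDE} 3), the maps
$g\mapsto Y_t\in L^2(\PP)$ and $g\mapsto Z\in L^2(c\,dA\,d\PP)$ are linear and bounded. So they commute
with that integral, and \eqref{expsol} gives the result.
\end{proof}

\begin{remark}
For $p=2$ these are the formulae of \cite[Section 4.2]{LR}. There, $\rho^S=\int v\,dA$ is strictly
increasing, the real part of the support of $\Pi$ is bounded, and the densities of the cumulants with
respect to $\rho^S$ obey square integrability and boundedness conditions. Those hypotheses imply the two
of Corollary \ref{CFourier}.
\end{remark}

\subsection{Diffusion processes}

We return to Section \ref{SDiff}. Let $S$ consist of the last $d$ coordinates of $X$, and let
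$b_S,\sigma_S$ be the corresponding rows of $b,\sigma$. Then $c=\sigma_S\sigma_S^\top$ and
$\delta(y)=c^+\sigma_S\sigma^\top\partial_xy$. We set $B=b-\sigma\sigma_S^\top c^+b_S$.

\begin{proposition}
Suppose \eqref{intdiff} and uniqueness in law for the initial law $\mu_0$. Suppose also that
$b_S=\sigma_S\vartheta$, where $\vartheta$ is Borel and $\int|\vartheta(t,X_t)|^2dt$ is sliceable. Let
$g\in L^2(\mu)$. Then $g(X_T)$ has a unique F-S decomposition, and there are $y_n\in C^{1,2}_b$ such that
\[
\partial_ty_n+B\cdot\partial_xy_n+\tfrac12{\rm tr}(\sigma\sigma^\top\partial_x^2y_n)\to0\ \text{ in }L^1(m),
\qquad y_n(T,\cdot)\to g\ \text{ in }L^2(\mu).
\]
They can be chosen so that the prices $y_n(t,X_t)$ and the hedges $\delta(y_n)(t,X_t)$ converge to those of
the decomposition, in the sense of \eqref{conv}.
\end{proposition}

\begin{proof}
The process $X$ is extremal by Proposition \ref{PDiff}. With $\alpha=c^+b_S$ we have $c\,\alpha=b_S$ and
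$|\alpha|_c\le|\vartheta|$, so Corollary \ref{CFS} applies. The differential expression in the statement
equals $a(y_n)-b_S\cdot\delta(y_n)$. We conclude by \eqref{resid} and \eqref{conv}.
\end{proof}

In comparison, \cite[Section 4.3]{LR} requires Lipschitz coefficients, a non-vanishing $\sigma_S$, a payoff
of class $C^1$ and a classical solution of the PDE.

\appendix
\section{Proof of Proposition \ref{PBSDE}}\label{App}

\emph{Two inequalities.} Let $H\ge0$ be adapted, c\`adl\`ag and non-decreasing, with $H_{0-}=0$. Then
$\int_0^TH\,dK^i=\int_{[0,T]}(K^i_T-K^i_t)\,dH_t$. Taking the optional projection and using \eqref{slice},
we get $\E\int_0^TH\,dK^i\le\varepsilon\,\E H_T$. We deduce that, for $Y$ c\`adl\`ag adapted and $Z$
predictable,
\begin{equation}\label{ineq}
\Big\|\int_0^T|Y|\,dK^i\Big\|_2\le2\varepsilon\,\|Y^*_T\|_2,\qquad
\Big\|\int_{\tau_{i-1}}^{\tau_i}\lambda|Z|_c\,dA\Big\|_2
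\le2\sqrt\varepsilon\,\Big(\E\int_{\tau_{i-1}}^{\tau_i}|Z|_c^2\,dA\Big)^{1/2}.
\end{equation}
Indeed, let $R$ be the indefinite integral on either left-hand side, stopped when it reaches $n$. We have
$\E R_T^2=2\,\E\int_0^TR\,dR$. In the first case this is at most
$2\,\E\int_0^TR\,Y^*dK^i\le2\varepsilon\|R_T\|_2\|Y^*_T\|_2$. In the second case it is at most
\[
2\Big(\E\int_0^TR^2\,dK^i\Big)^{1/2}\Big(\E\int_{\tau_{i-1}}^{\tau_i}|Z|_c^2\,dA\Big)^{1/2},
\]
and the first square root is bounded by $\sqrt\varepsilon\,\|R_T\|_2$. We divide by $\|R_T\|_2$ and let
$n\to\infty$. Summing \eqref{ineq} over $i$ shows that $K_T\in L^2(\PP)$ and $\cT(\LL)\subset\LL$.

\medskip
\emph{Item 1).} Put $n_i(F)=\|\int_{\tau_{i-1}}^{\tau_i}|F|\,dA\|_2$. For $F,F'\in\LL$ let
$U=Y^F-Y^{F'}$, with martingale part $M$, and let $s_i=\sum_{j\ge i}n_j(F-F')$. On $\{t\ge\tau_{i-1}\}$ we
have $|U_t|\le\E[\int_{\tau_{i-1}}^T|F-F'|\,dA\,|\,\cF_t]$. Doob's inequality gives
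$\|\sup_{t\ge\tau_{i-1}}|U_t|\,\|_2\le2s_i$. With $I=\int_{\tau_{i-1}}^T(F-F')\,dA$ we also have
$M_T-M_{\tau_{i-1}}=I-\E[I|\cF_{\tau_{i-1}}]$. Hence
$\E\int_{\tau_{i-1}}^T|Z^F-Z^{F'}|_c^2\,dA\le s_i^2$. Applying \eqref{ineq} to $U\one_{[\tau_{i-1},T]}$ and
to $Z^F-Z^{F'}$, we obtain
\[
n_i(\cT F-\cT F')\le(4\varepsilon+2\sqrt\varepsilon)\,s_i\le s_i/4 .
\]
Since $\sum_{i\le j}2^i\le2^{j+1}$, the map $\cT$ is $\frac12$-Lipschitz for the norm $\sum_i2^in_i$.

\medskip
\emph{Item 2).} The fixed point $F$ gives a square integrable solution, with $(Y^F)^*_T\in L^2(\PP)$. Let
now $(Y,Z,O)$ be any square integrable solution, with martingale part $M$. Then
$|Y_t|\le\xi+\int_0^t|Y|\,dK$, where
\[
\xi=|Y_0|+M^*_T+\int_0^T\big(|f(\cdot,0,0)|+\lambda|Z|_c\big)\,dA
\]
belongs to $L^2(\PP)$ by \eqref{ineq}. Put $R^i=\int|Y|\,dK^i$, and suppose by induction that
$\xi_i=\xi+\sum_{j<i}R^j_T\in L^2(\PP)$. Let $\rho=\tau_i\wedge\inf\{t:R^i_t\ge n\}$. Then
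$Y^*_\rho\le\xi_i+R^i_\rho$. Applying \eqref{ineq} to $Y$ stopped at $\rho$, we get
\[
\|R^i_\rho\|_2\le2\varepsilon\big(\|\xi_i\|_2+\|R^i_\rho\|_2\big).
\]
Letting $n\to\infty$ gives $R^i_T\in L^2(\PP)$. After $N$ steps we obtain $Y^*_T\in L^2(\PP)$. By
\eqref{ineq}, $f(\cdot,X_-,Y_-,Z)$ then belongs to $\LL$. It is therefore the fixed point of $\cT$, which
proves uniqueness.

\medskip
\emph{Item 3).} Let $\cT'$ correspond to $g'$. For a given $F$, the two processes $Y^F$ differ by the
martingale $\E[(g-g')(X_T)|\cF_t]$. So Doob's inequality and \eqref{ineq} give
$n_i(\cT F-\cT'F)\le\|g-g'\|_{L^2(\mu)}$. By 1), the two fixed points differ in $\LL$ by at most a constant
times $\|g-g'\|_{L^2(\mu)}$. One more application of Doob's inequality gives 3). \qed

\end{document}
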